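# Convergence of least squares subdivision schemes of arbitrary degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Least squares subdivision refines noisy data by repeatedly fitting local polynomials. Apart from the interpolatory case, convergence has so far been proved only for degrees up to three. We show that the primal schemes of Dyn, Heard, Hormann and Sharon converge uniformly for every degree and every stencil width, and that the same holds for Hahn and Epanechnikov weights. For degree $d$ and width $N$, the noise variance of the limit is of exact order $d/N$, which proves a conjecture of these authors. We then allow general weights and scattered points in any dimension. In this setting, sufficiently wide stencils yield convergence to limits of any prescribed Hölder smoothness below $d+1$.

## 1 Introduction

Subdivision schemes generate curves and surfaces from discrete values by repeated local refinement. They are standard tools in geometric design, computer graphics and wavelet analysis. If the values are measurements, an interpolatory scheme carries all measurement errors into its limit. Dyn, Heard, Hormann and Sharon [5] therefore proposed to compute each new value from a polynomial that is fitted to many neighbouring values by least squares. The refinement rules are then the smoothing formulas of Savitzky and Golay [16]. The stencil width controls the noise, and the degree controls the bias.

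The first question about such a scheme is whether it converges. For degree at most one the rules are positive, and convergence and $C^1$ smoothness are proved in [5]. For the largest possible degree one obtains the convergent interpolatory schemes of Deslauriers and Dubuc [3]. Between these cases the rules have coefficients of both signs. López-Ureña and Yáñez [11] introduced weighted fits and treated the degrees two and three by estimating the norm of the difference scheme. Conti, López-Ureña and Yáñez [1] studied linear fits on triangular meshes, with a convergence analysis for uniform triangulations that again rests on positivity. To our knowledge, no convergence theorem for general degree is available. It was also left as a conjecture that, in higher degree, the noise in the limit vanishes as the stencil grows [5, Conjecture 8.1].

In this article we settle both questions for the primal schemes of [5]. The main observation is that convergence follows from a separate property of each of the two refinement rules, namely that it amplifies no frequency. In addition, we prove convergence and high smoothness for wide stencils with general weights on scattered points. This result rests on a different mechanism: an average over many fine cells is close to a convolution, however the points are arranged.

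Section 2 introduces the schemes, and Section 3 states the results. Section 4 works out an example, and Section 5 lists the questions that remain open. All proofs are collected in the appendix.

## 2 The setting

Let $\Pi_d$ denote the polynomials of degree at most $d$, and let
$$X_N:=\Big\{-\tfrac{N-1}{2},-\tfrac{N-3}{2},\dots,\tfrac{N-1}{2}\Big\}.$$
Fix an odd degree $d\le N$ and a positive even weight $w$ on $X_N$. The even monomials of degree less than $d$ are linearly independent on $X_N$. Hence there is exactly one function $K$ on $X_N$ with
$$K=wP,\quad P\in\Pi_{d-1}\text{ even},\qquad \sum_{x\in X_N}K(x)p(x)=p(0)\quad\text{for all }p\in\Pi_d. \tag{2.1}$$
We call $K$ the *least squares rule*, since $\sum_xK(x)f(x)$ is the value at $0$ of a weighted least squares fit of degree $d$ to $f$. A fit of degree $d-1$ gives the same rule, so it is no restriction to take $d$ odd. For $N=d$ the rule just returns $f(0)$.

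We first consider two families of weights. The *Hahn weights* are
$$w_{N,\mu}(x):=\prod_{i=1}^{\mu}\Big(\big(\tfrac{N-1}{2}+i\big)^2-x^2\Big),\qquad \mu=0,1,2,\dots,$$
and $\mu=0$ gives the uniform weight. The *Epanechnikov weights* are $B^2-x^2$ with a real bandwidth $B$ satisfying $\frac{N-1}{2}<B\le\frac{N+1}{2}$.

A rule $K_0$ on an odd number $N_0$ of nodes and a rule $K_1$ on an even number $N_1$ of nodes define the subdivision scheme
$$(Sf)_{2i}=\sum_{x\in X_{N_0}}K_0(x)f_{i+x},\qquad (Sf)_{2i+1}=\sum_{x\in X_{N_1}}K_1(x)f_{i+\frac12+x}. \tag{2.2}$$
It *converges uniformly* if for every bounded sequence $f$ there is a continuous function $F$ with
$$\sup_i|(S^jf)_i-F(2^{-j}i)|\to0\qquad(j\to\infty).$$
In that case $F=\sum_if_i\,\varphi(\cdot-i)$, where $\varphi$ is the limit generated by the unit impulse $\delta$.

We write $S_{N,d}$ for the scheme with uniform weights, degree $d$ and $\{N_0,N_1\}=\{N,N+1\}$, where $N\ge d$. For $N=2n-1$ this is the scheme $S_n^d$ of [5], and for $N=2n$ it is its $(2n+1)$-point variant. For $N=d$ it is the Deslauriers–Dubuc scheme.

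The *frequency response* of an even rule $K$ is
$$H(t):=\sum_{x\in X_N}K(x)e^{2\mathrm ixt}=\sum_{x\in X_N}K(x)\cos(2xt).$$
The normalized symbol of (2.2) is $m=(H_0+H_1)/2$. Since $H_0(t+\pi)=H_0(t)$ and $H_1(t+\pi)=-H_1(t)$, we have $m(t+\pi)=(H_0(t)-H_1(t))/2$. This gives the identity
$$|m(t)|+|m(t+\pi)|=\max\{|H_0(t)|,|H_1(t)|\}, \tag{2.3}$$
which allows us to study the two rules separately.

## 3 Main results

We begin with equidistant data and the weights of Section 2. We then pass to general weights and points, and finally discuss the effect of noise.

### 3.1 Results for equidistant data

We call an even rule *admissible* if
$$H(0)=1\qquad\text{and}\qquad -1<H(t)\le1\quad\text{for }0\le t\le\pi/2.$$
By symmetry, this implies $|H|\le1$ on $\mathbb R$.

**Lemma 1.** *Every least squares rule with a Hahn weight is admissible.*

For odd $N$ this is the classical stability of smoothing formulas in the sense of Schoenberg [17], and we claim no novelty for it; see Greville [9] and Trench [20]. The continuous analogue was studied by Wilf [23], Lorch and Szego [12], and Trench [19]. Since subdivision also needs even $N$, we give a complete proof that covers both parities.

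**Lemma 2.** *Every least squares rule with an Epanechnikov weight is a convex combination of rules with Hahn weights. In particular, it is admissible.*

The next result requires no least squares structure.

**Proposition 3.** *If $K_0$ and $K_1$ are admissible, then the scheme (2.2) converges uniformly.*

The interpolatory case $H_0\equiv1$ is contained in Micchelli's theorem on nonnegative symbols [13]. Our proof uses a maximum principle for a transfer operator, a technique familiar from wavelet theory [2]. Together, the three statements give our first main result.

**Theorem 4.** *Let $K_0$ and $K_1$ be least squares rules with Hahn or Epanechnikov weights. Their degrees, widths and weights may be chosen independently. Then the scheme (2.2) converges uniformly. In particular, $S_{N,d}$ converges for all odd $d$ and all $N\ge d$.*

### 3.2 Extension to general weights and scattered points

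We now work in $\mathbb R^s$ with any degree $d\ge0$, and all balls are closed. Let $w\ge0$ be Riemann integrable, zero outside the unit ball, and such that $\int w>0$.

For each level $j\ge0$, let $Y_j\subset\mathbb R^s$ be locally finite. Let $(V_x^j)_{x\in Y_j}$ be a measurable partition of $\mathbb R^s$ with $V_x^j\subset B(x,2^{-j})$. For example, one can take the Voronoi cells of any locally finite set with fill distance at most $2^{-j}$. The sets $Y_j$ need not be nested or separated.

For a bandwidth $\lambda\ge1$ put $r_j:=\lambda2^{-j}$. Given data $f$ on $Y_j$ and a point $y\in\mathbb R^s$, we set $(Q_jf)(y):=p(y)$, where $p\in\Pi_d$ minimizes
$$\sum_{x\in Y_j}|V_x^j|\;w\Big(\frac{x-y}{r_j}\Big)\big(f(x)-p(x)\big)^2 .$$
The subdivision scheme is
$$f_{j+1}:=(Q_jf_j)\big|_{Y_{j+1}}. \tag{3.1}$$

To analyze it, let $\mathbf v(u)$ be the vector of all monomials of degree at most $d$. The matrix $G:=\int w\,\mathbf v\mathbf v^T$ is positive definite. The *equivalent kernel* of local polynomial regression [7] is
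$$\mathcal K(u):=w(u)\,\mathbf v(0)^TG^{-1}\mathbf v(u),$$
and it satisfies $\int\mathcal Kp=p(0)$ for $p\in\Pi_d$. We set
$$(\mathcal C_jg)(y):=\int\mathcal K(u)\,g(y+r_ju)\,du,$$
and we denote by $\tilde f$ the function that equals $f(x)$ on $V_x^j$.

**Lemma 5.** *There is a function $\varepsilon(\lambda)$, depending only on $s,d,w$ and tending to zero as $\lambda\to\infty$, with the following property. For all large $\lambda$ the operators $Q_j$ are well defined, and*
$$|(Q_jf)(y')-(\mathcal C_j\tilde f)(y)|\le\varepsilon(\lambda)\|f\|_\infty\qquad\text{whenever }|y-y'|\le2^{-j}.$$

Iterating the convolutions produces a smooth kernel, as in Rvachev's construction of the up function [15].

**Lemma 6.** *Let $\Phi_J$ be the convolution product of the functions $2^{is}\mathcal K(2^i\,\cdot)$, $0\le i<J$. There is $\Phi\in C^\infty(\mathbb R^s)$, supported in $B(0,2)$, such that*
$$\|\Phi_J-\Phi\|_{L^1}\le C\,2^{-(d+1)J}\qquad\text{for all }J\ge1 .$$

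We can now state the second main result.

**Theorem 7.** *Let $0<\alpha<d+1$ be a non-integer. There are constants $\lambda_0$ and $C$, depending only on $s,d,w,\alpha$, such that the following holds for all $\lambda\ge\lambda_0$ and all point sets as above. For every bounded $f_0$ there is a function $F$ in the Hölder space $C^\alpha(\mathbb R^s)$ with*
$$\|F\|_{C^\alpha}\le C\|f_0\|_\infty\qquad\text{and}\qquad\sup_{x\in Y_j}|f_j(x)-F(x)|\le C\,2^{-\alpha j}\|f_0\|_\infty\quad(j\ge0).$$

On lattices the cell volumes are constant and cancel. Hence the theorem covers the weighted least squares schemes of [11] in every degree. With $w=\mathbf 1_{[-1,1]}$ it covers the primal and the dual schemes of [5]. For each fixed $d$, all of these generate $C^d$ limits once the stencil is wide enough.

Comparing a scheme with a simpler one is a well-known strategy [6]. Here the comparison is with convolutions, and the small parameter is $1/\lambda$.

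### 3.3 Noise reduction

We return to $S_{N,d}$. If the initial values carry uncorrelated errors of variance $\sigma^2$, then the limit at $x$ has variance $\sigma^2\psi_{N,d}(x)$, where
$$\psi_{N,d}(x):=\sum_{i\in\mathbb Z}\varphi(x-i)^2 .$$
Conjecture 8.1 of [5] states that $\max_x\psi_{N,d}(x)\to0$ as $N\to\infty$ for each fixed degree. We obtain the exact order, uniformly in the degree.

**Theorem 8.** *For all odd $d$, all $N\ge d$ and all $x\in\mathbb R$,*
$$\frac{d}{5N}\le\psi_{N,d}(x)\le\min\Big\{1,\ \frac{2(d+1)}{N}\Big\}.$$

**Corollary 9.** *Let $y_i=f(ih)+\xi_i$, where the $\xi_i$ are centered and uncorrelated with variance $\sigma^2$, and put $\hat f(x):=\sum_iy_i\,\varphi(x/h-i)$. Suppose that $|f(z)-p(z)|\le M|z-x|^\alpha$ for some $p\in\Pi_d$, some $\alpha>0$ and all $z$. Then*
$$\mathbb E\,|\hat f(x)-f(x)|^2\le2(d+1)\Big(\frac{\sigma^2}{N}+2M^2(Nh)^{2\alpha}\Big).$$

The choice $N\asymp h^{-2\alpha/(2\alpha+1)}$ gives a mean squared error of order $h^{2\alpha/(2\alpha+1)}$. This is the minimax rate for $\alpha$-Hölder functions under Gaussian noise [22]. Thus the subdivision limit is a rate-optimal estimator for every $\alpha\le d+1$.

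## 4 An explicit example

The scheme $S_{5,3}$ has the rules
$$K_0=\tfrac1{35}(-3,12,17,12,-3),\qquad K_1=\tfrac1{32}(-3,7,12,12,7,-3).$$
Their $\ell^1$ norms are $47/35$ and $11/8$, so both can enlarge the maximum norm of the data. With $u=\cos t$, however, the frequency responses are
$$H_0(t)=1-\tfrac{48}{35}\sin^4t,\qquad H_1(t)=\tfrac12\big(-3u+11u^3-6u^5\big).$$
We have $dH_1/du=\frac32(1-u^2)(10u^2-1)$. On $[0,\pi/2]$ both responses therefore have maximum $1$, and their minima are $-13/35$ and $-49/(50\sqrt{10})$. Both rules are admissible, as Lemma 1 asserts.

## 5 Concluding remarks

We have proved that all primal least squares schemes of [5] converge, and we have determined the order of their noise variance. For wide stencils we have obtained convergence and smoothness for general weights, points and dimensions.

Three questions are not settled here. First, Conjectures 8.2 and 9 of [5] assert that $\int_0^1\psi_{N,d}$ decreases with the width and increases with the degree. Theorem 8 gives these inequalities only up to a factor of $20$. Second, the threshold $\lambda_0$ in Theorem 7 is not explicit and depends on $d$. For narrow stencils we prove neither $C^1$ smoothness of the primal schemes nor convergence of the dual ones. Third, on irregular point sets our proof needs the cell volumes in the fit, and we do not know whether they can be omitted.

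## A Appendix

### A.1 Proofs of Section 3.1

**Proof of Lemma 1.** If $N=d$, then $H\equiv1$. So let $N\ge d+1$, and put
$$\ell:=N-1-d,\qquad\kappa:=d+\mu+1,\qquad\nu:=\ell+\kappa=N+\mu .$$
With the Gegenbauer polynomial $C_\ell^{(\kappa)}$ we define, on $(0,\pi)$,
$$y(t):=\sin^\kappa t\;C_\ell^{(\kappa)}(\cos t),\qquad q(t):=\nu^2-\frac{\kappa(\kappa-1)}{\sin^2t}.$$
Then $y''+qy=0$, see [18, Section 4.7].

*Step 1: the derivative of $H$.* By (2.1), the polynomial $xP(x)\in\Pi_d$ is orthogonal to $\Pi_{d-1}$ with respect to $w_{N,\mu}$. It is therefore a multiple of the Hahn polynomial of degree $d$; for $\mu=0$ compare [14].

Let $\partial$ be the central difference with step one. The Rodrigues formula [10, Section 9.5] says that $w_{N,\mu}$ times this Hahn polynomial is a multiple of $\partial^dw_{N-d,\mu+d}$. Here $w_{N-d,\mu+d}=w_{\ell+1,\kappa-1}$ is extended by zero outside $X_{\ell+1}$.

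Comparing coefficients in
$$(1-2z\cos t+z^2)^{-\kappa}=(1-ze^{\mathrm it})^{-\kappa}(1-ze^{-\mathrm it})^{-\kappa}$$
gives
$$\sum_{x\in X_{\ell+1}}w_{\ell+1,\kappa-1}(x)\,e^{2\mathrm ixt}=((\kappa-1)!)^2\,C_\ell^{(\kappa)}(\cos t).$$
Applying $\partial$ multiplies such a sum by $-2\mathrm i\sin t$. Since $H'(t)=2\mathrm i\sum_xxK(x)e^{2\mathrm ixt}$, there is a real constant $c$ with
$$H'(t)=-c\,\sin^dt\;C_\ell^{(\kappa)}(\cos t)=-\frac{c\,y(t)}{\sin^{\mu+1}t}. \tag{A.1}$$

*Step 2: a Wronskian formula for $H$.* A direct computation gives
$$\Big(\frac{d^2}{dt^2}+q\Big)\sin^{-k}t=(\nu^2-k^2)\sin^{-k}t-\big(\kappa(\kappa-1)-k(k+1)\big)\sin^{-k-2}t .$$
Let $k$ run through $\mu+1,\mu+3,\dots,\kappa-1$, and define $\chi(t):=\sum_ka_k\sin^{-k}t$ by
$$a_{\mu+1}:=\frac1{\nu^2-(\mu+1)^2},\qquad a_{k+2}:=\frac{\kappa(\kappa-1)-k(k+1)}{\nu^2-(k+2)^2}\,a_k .$$
All $a_k$ are positive, and the sum telescopes to
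$$\chi''+q\chi=\sin^{-\mu-1}t .$$
Each function $\sin^{-k}t$ is positive and has positive second derivative. Hence
$$\chi>0\qquad\text{and}\qquad q\chi<\sin^{-\mu-1}t. \tag{A.2}$$

The Wronskian $W:=\chi y'-\chi'y$ satisfies $W'=-y/\sin^{\mu+1}t$. By (A.1), $H-cW$ is constant. We claim that
$$H=c\,(\chi y'-\chi'y). \tag{A.3}$$

If $N$ is even, then $\ell$ is even, and $H$, $y'$ and $\chi'$ all vanish at $\pi/2$. This proves (A.3) for even $N$.

For general $N$, write $H(t)=1-\gamma t^{d+1}+O(t^{d+3})$. From (A.1) we get $(d+1)\gamma=c\,C_\ell^{(\kappa)}(1)$. Moreover,
$$W(0+)=(2\kappa-1)\,a_{\kappa-1}\,C_\ell^{(\kappa)}(1)>0 .$$
The constant $H-cW$ therefore equals
$$1-(d+1)(2\kappa-1)\,\gamma\,a_{\kappa-1}. \tag{A.4}$$

Now fix $d$ and $\mu$. The coefficient $a_{\kappa-1}$ is a rational function of $N$. The number $\gamma$ is a fixed multiple of $\sum_xK(x)x^{d+1}$. The moments $\sum_{x\in X_N}w_{N,\mu}(x)x^i$ are polynomials in $N$, so Cramer's rule applied to (2.1) shows that $\gamma$ is rational in $N$ as well. No denominator vanishes at an integer $N\ge d+1$.

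Thus (A.4) is a rational function of $N$ that vanishes at all large even integers, and so it vanishes identically. This proves (A.3). Letting $t\to0$ also shows that $c>0$.

*Step 3: the extreme values of $H$.* Let $0=t_0<t_1<\dots<t_n\le\pi/2$ be the zeros of $y$ in $[0,\pi/2]$. By (A.1), $H$ is monotone between consecutive points of $\{t_0,\dots,t_n,\pi/2\}$. If $N$ is even, then $H(\pi/2)=0$. If $N$ is odd, then $\ell$ is odd and $t_n=\pi/2$. Since $H(t_0)=1$, it suffices to prove
$$|H(t_j)|<|H(t_{j-1})|\qquad\text{for }1\le j\le n. \tag{A.5}$$

The function $q$ increases on $(0,\pi/2]$. We have $q(t_j)>0$, since otherwise $|y|$ would be convex and positive between two zeros. Put
$$\omega:=\sqrt{q(t_j)},\qquad D:=|y'(t_j)|>0,\qquad\eta(\tau):=|y(t_j-\tau)|\quad(0\le\tau\le t_j-t_{j-1}).$$
Then $\eta(0)=0$, $\eta'(0)=D$ and $\eta''+\omega^2\eta\ge0$. Variation of constants yields
$$\eta(\tau)\ge\frac D\omega\sin(\omega\tau)\qquad\text{for }0\le\tau\le\min\{\pi/\omega,\ t_j-t_{j-1}\}.$$
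Since $\eta$ vanishes at $t_j-t_{j-1}$, this length is at least $\pi/\omega$. Consequently $\int\eta\ge2D/\omega^2$.

Using (A.1), (A.2) and (A.3) in turn, we obtain
$$|H(t_j)-H(t_{j-1})|\ge\frac{2cD}{q(t_j)\sin^{\mu+1}t_j}>2c\,\chi(t_j)D=2|H(t_j)| .$$
The triangle inequality now gives (A.5). ∎

**Proof of Lemma 2.** For $N\le d+1$ the rule does not depend on the weight. Let $N\ge d+2$ and $B_\pm:=(N\pm1)/2$, so that $B_-<B\le B_+$.

The Hahn rules with $\mu=1$ on $N$ and on $N-2$ nodes have the form
$$K_\pm(x)=(B_\pm^2-x^2)P_\pm(x).$$
We regard them as polynomials. Since $K_-$ vanishes at the two outer nodes of $X_N$, both reproduce $\Pi_d$ on $X_N$.

The nonzero polynomial $xP_\pm(x)\in\Pi_d$ is orthogonal to $\Pi_{d-1}$ with respect to a positive weight on at least $d$ nodes in $[-B_-,B_-]$. Hence it has $d$ simple zeros in this interval. Taking $p=P_\pm$ in (2.1) shows $P_\pm(0)>0$. Thus $P_+(B)$ and $P_-(B)$ both have the sign $(-1)^{(d-1)/2}$, and so
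$$K_+(B)K_-(B)\le0 .$$

Some convex combination of $K_+$ and $K_-$ therefore vanishes at $\pm B$. It has the form $(B^2-x^2)P(x)$ with an even $P\in\Pi_{d-1}$, and it reproduces $\Pi_d$. By uniqueness in (2.1), it is the Epanechnikov rule. Admissibility follows from Lemma 1, because it is preserved under convex combinations. ∎

**Proof of Proposition 3.** Let $\Delta$ be the forward difference. We use the standard criterion [4] that a scheme with finite mask which reproduces constants converges uniformly if $\|\Delta S^jf\|_\infty\to0$ for every bounded $f$. Each entry of $\Delta S^jf$ depends on a bounded number of initial values, uniformly in $j$. It therefore suffices to treat $f=\delta$.

On continuous $2\pi$-periodic functions we define
$$(Tu)(\theta):=|m(\tfrac\theta2)|\,u(\tfrac\theta2)+|m(\tfrac\theta2+\pi)|\,u(\tfrac\theta2+\pi).$$
This operator is positive, and (2.3) gives $T1\le1$. Put $u_0(t):=2|\sin(t/2)|$ and $u_j:=T^ju_0$.

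The sequence $S^j\delta$ has the Fourier series $2^j\prod_{i=0}^{j-1}m(2^it)$. Applying the identity
$$\int_0^{2\pi}v\,Tu=2\int_0^{2\pi}v(2t)\,|m(t)|\,u(t)\,dt$$
$j$ times, we find
$$\|\Delta S^j\delta\|_\infty\le\frac1{2\pi}\int_0^{2\pi}2^j\prod_{i=0}^{j-1}|m(2^it)|\;u_0(t)\,dt=\frac1{2\pi}\int_0^{2\pi}u_j\le M_j:=\max u_j .$$
The numbers $M_j$ are nonincreasing. We show that their limit is zero.

Since $m(\pi)=0$, we have $u_j(0)=0$ for all $j$. Furthermore,
$$\operatorname{Lip}(Tu)\le\tfrac12\operatorname{Lip}(u)+\operatorname{Lip}(m)\|u\|_\infty ,$$
so all $u_j$ have a common Lipschitz constant $L$.

By admissibility, $|m(t+\pi)|=|H_0(t)-H_1(t)|/2<1$ for $|t|\le\pi/2$. Hence
$$\rho:=\min_{|t|\le\pi/2}\big(1-|m(t+\pi)|\big)>0 .$$
If $0\le u\le M$ and $|\theta|\le\pi$, then $|m(\theta/2)|\le1-|m(\theta/2+\pi)|$ implies
$$M-(Tu)(\theta)\ge\rho\,\big(M-u(\theta/2)\big).$$
We apply this $k$ times with $M=M_j$, starting at a point $\theta\in[-\pi,\pi]$ where $u_{j+k}$ is maximal. This gives
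$$M_j-M_{j+k}\ge\rho^k\big(M_j-u_j(2^{-k}\theta)\big)\ge\rho^k\big(M_j-\pi L2^{-k}\big).$$
Letting $j\to\infty$ yields $\lim_jM_j\le\pi L2^{-k}$. Since $k$ is arbitrary, the limit is zero. ∎

Theorem 4 follows by combining Lemmas 1 and 2 with Proposition 3.

### A.2 Proofs of Section 3.2

**Proof of Lemma 5.** For $u\in\mathbb R^s$, let $x(u)\in Y_j$ be the point whose cell contains $y+r_ju$. Put $u^*:=(x(u)-y')/r_j$, so that $|u^*-u|\le2/\lambda$.

After division by $r_j^s$, the normal equations for the fit at $y'$ have the matrix
$$G^*=\int(w\,\mathbf v\mathbf v^T)(u^*)\,du .$$
If $G^*$ is invertible, then
$$(Q_jf)(y')=\int\mathbf v(0)^T(G^*)^{-1}(w\mathbf v)(u^*)\;\tilde f(y+r_ju)\,du .$$

A compactly supported Riemann integrable function $g$ is bounded and continuous almost everywhere. By dominated convergence,
$$\int\sup_{|u'-u|<3/\lambda}|g(u')-g(u)|\,du\to0\qquad(\lambda\to\infty).$$
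We apply this to the entries of $w\mathbf v\mathbf v^T$ and $w\mathbf v$. It follows that $G^*\to G$, and that the kernel in the formula for $(Q_jf)(y')$ tends to $\mathcal K$ in $L^1$. Both limits are uniform in $j$, $y$, $y'$ and the point sets. ∎

**Proof of Lemma 6.** The Fourier transform $\hat{\mathcal K}$ is smooth, belongs to $L^2$ and tends to zero at infinity. It also satisfies $\hat{\mathcal K}(\xi)=1+O(|\xi|^{d+1})$.

Given $k\ge1$, choose $R\ge1$ such that $|\hat{\mathcal K}(\xi)|\le2^{-k}$ for $|\xi|\ge R$. Consider the factors $\hat{\mathcal K}(2^{-i}\xi)$ with $1\le i<J$. Those with $|2^{-i}\xi|<R$ have a product bounded by $e^{CR}$, because $|\hat{\mathcal K}(\zeta)|\le1+C|\zeta|$. The number of remaining factors is at least $\min\{J-1,\log_2(|\xi|/R)-1\}$. Therefore
$$|\hat\Phi_J(\xi)|\le C_k\,|\hat{\mathcal K}(\xi)|\,\min\{1+|\xi|,2^J\}^{-k}. \tag{A.6}$$

The infinite product $\hat\Phi(\xi):=\prod_{i\ge0}\hat{\mathcal K}(2^{-i}\xi)$ converges locally uniformly and decays rapidly by (A.6). It thus defines a function $\Phi\in C^\infty$. Moreover,
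$$|1-\hat\Phi(\zeta)|\le C\min\{1,|\zeta|\}^{d+1}.$$
Using (A.6) with $k=d+1$, we obtain
$$|\hat\Phi_J(\xi)-\hat\Phi(\xi)|=|\hat\Phi_J(\xi)|\,\big|1-\hat\Phi(2^{-J}\xi)\big|\le C\,2^{-(d+1)J}|\hat{\mathcal K}(\xi)| .$$
Plancherel's theorem gives the asserted bound in $L^2$. All $\Phi_J$ are supported in $B(0,2)$, hence so is $\Phi$, and the bound in $L^1$ follows. ∎

**Proof of Theorem 7.** Let $\lambda$ be so large that Lemma 5 applies with $\varepsilon:=\varepsilon(\lambda)\le1$, and put $\Lambda:=\|\mathcal K\|_{L^1}+1$. Then $Q_j$ and $\mathcal C_j$ have norm at most $\Lambda$ with respect to the maximum norm. Furthermore, $Q_j$ reproduces $\Pi_d$, and $(Q_jf)(y)$ depends only on the data in $B(y,r_j)$.

We measure the local distance from polynomials by
$$E_j:=\sup_{y\in\mathbb R^s}\ \min_{p\in\Pi_d}\ \max_{x\in Y_j\cap B(y,4r_j)}|f_j(x)-p(x)| ,$$
and we let $p_{j,y}$ be a minimizer for the center $y$. Clearly $E_0\le\|f_0\|_\infty$. With $F_j:=Q_jf_j$, reproduction and locality give
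$$|F_j-p_{j,y}|\le\Lambda E_j\qquad\text{on }B(y,3r_j). \tag{A.7}$$
In particular, $E_{j+1}\le\Lambda E_j$.

*Step 1: decay of $E_j$.* Fix $j$, $y$ and $J\ge1$. Let $g_j$ equal $f_j-p_{j,y}$ on $Y_j\cap B(y,4r_j)$ and zero on the rest of $Y_j$. Then $\|g_j\|_\infty\le E_j$. Let $g_{j+1},g_{j+2},\dots$ be its refinements by (3.1). Since $\sum_{i\ge j}r_i=2r_j$, we have
$$g_{j+J}=f_{j+J}-p_{j,y}\qquad\text{on }Y_{j+J}\cap B(y,2r_j).$$

Lemma 5 gives $\|\tilde g_{i+1}-\mathcal C_i\tilde g_i\|_\infty\le\varepsilon\|g_i\|_\infty$. It gives the same bound for $g_{i+1}-\mathcal C_i\tilde g_i$ at the points of $Y_{i+1}$. Telescoping over $J$ steps yields
$$\Big|g_{j+J}(x)-\int\Phi_J(u)\,\tilde g_j(x+r_ju)\,du\Big|\le J\Lambda^{J-1}\varepsilon E_j\qquad(x\in Y_{j+J}).$$

By Lemma 6, replacing $\Phi_J$ with $\Phi$ changes the integral by at most $C2^{-(d+1)J}E_j$. The resulting function of $x$ is smooth, and its derivatives of order $d+1$ are bounded by $Cr_j^{-d-1}E_j$. On $B(y,4r_{j+J})$ it therefore differs from its Taylor polynomial of degree $d$ by at most $C2^{-(d+1)J}E_j$. This ball lies in $B(y,2r_j)$, so
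$$E_{j+J}\le\big(C_0\,2^{-(d+1)J}+J\Lambda^{J-1}\varepsilon(\lambda)\big)E_j ,$$
where $C_0$ is independent of $j$, $J$ and $\lambda$.

Since $\alpha<d+1$, we can fix $J$ such that the first term in the bracket is at most $\frac122^{-\alpha J}$. We then choose $\lambda_0$ such that the second term satisfies the same bound for all $\lambda\ge\lambda_0$. Together with $E_{j+1}\le\Lambda E_j$, this gives
$$E_j\le C\,2^{-\alpha j}\|f_0\|_\infty. \tag{A.8}$$

*Step 2: the limit.* We have $F_{j+1}=Q_{j+1}(F_j|_{Y_{j+1}})$. Hence (A.7) implies $|F_{j+1}(y)-p_{j,y}(y)|\le\Lambda^2E_j$, and so
$$\|F_{j+1}-F_j\|_\infty\le(\Lambda+\Lambda^2)E_j .$$
By (A.8), the functions $F_j$ converge uniformly to a function $F$ with
$$\|F\|_\infty\le C\|f_0\|_\infty,\qquad\|F-F_j\|_\infty\le C2^{-\alpha j}\|f_0\|_\infty .$$
Since $f_{j+1}=F_j$ on $Y_{j+1}$, this proves the error bound of the theorem.

Using (A.7) once more, we get
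$$|F-p_{j,y}|\le C\,2^{-\alpha j}\|f_0\|_\infty\qquad\text{on }B(y,r_j)$$
for all $j$ and $y$. In particular, $F$ is continuous.

Let $\Delta_z$ be the difference with step $z\ne0$. If $(d+1)|z|\le r_0$, take the largest $j$ with $(d+1)|z|\le r_j$. Since $\Delta_z^{d+1}$ annihilates $\Pi_d$, we obtain
$$\|\Delta_z^{d+1}F\|_\infty\le C\,(|z|/\lambda)^\alpha\|f_0\|_\infty .$$
For larger $z$ this bound follows from the boundedness of $F$. For non-integer $\alpha<d+1$, the norm of $C^\alpha(\mathbb R^s)$ is equivalent to
$$\|F\|_\infty+\sup_{z\ne0}|z|^{-\alpha}\|\Delta_z^{d+1}F\|_\infty ,$$
see [21, Section 2.5]. This completes the proof. ∎

### A.3 Proofs of Section 3.3

**Proof of Theorem 8.** We start with the upper bound. Let $e_\theta:=(e^{\mathrm ik\theta})_{k\in\mathbb Z}$. From (2.2) we obtain
$$Se_\theta=m(\tfrac\theta2)\,e_{\theta/2}+m(\tfrac\theta2+\pi)\,e_{\theta/2+\pi}.$$
With the operator $T$ from the proof of Proposition 3, induction gives
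$$\|S^je_\theta\|_\infty\le(T^j1)(\theta)\le(T1)(\theta)\qquad(j\ge1).$$
Passing to the limit and using (2.3), we find
$$\Big|\sum_k\varphi(x-k)e^{\mathrm ik\theta}\Big|\le\max\big\{|H_0(\tfrac\theta2)|,|H_1(\tfrac\theta2)|\big\}\le1 .$$
By Parseval's identity,
$$\psi_{N,d}(x)\le\min\{1,\ v_N+v_{N+1}\},$$
where $v_N:=\sum_xK(x)^2$ for the uniform rule of degree $d$ on $N$ nodes. If $N<2d$, the bound $1$ already proves the claim. So let $N\ge2d$.

The monic orthogonal polynomials $p_k$ on $X_N$ satisfy [8]
$$p_{k+1}=xp_k-\beta_kp_{k-1},\qquad\|p_k\|^2=N\beta_1\cdots\beta_k,$$
where
$$\beta_k=\frac{b_k(N^2-k^2)}4,\qquad b_k:=\frac{k^2}{4k^2-1}.$$
Since $K=\sum_{k<d}p_k(0)p_k/\|p_k\|^2$ and $p_k(0)=0$ for odd $k$, it follows that
$$v_N=\sum_{l=0}^{(d-1)/2}\frac{p_{2l}(0)^2}{\|p_{2l}\|^2}=\frac1N\sum_{l=0}^{(d-1)/2}\ \prod_{i=1}^l\frac{b_{2i-1}}{b_{2i}}\ \prod_{i=1}^l\frac{N^2-(2i-1)^2}{N^2-(2i)^2}.$$
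The numbers $b_k$ decrease from $1/3$ to $1/4$, so the first product is at most $4/3$. The second product is at most $N^2/(N^2-4l^2)\le4/3$. Hence
$$v_N\le\frac{d+1}2\cdot\frac{16}{9N}\le\frac{d+1}N .$$
The same bound holds for $v_{N+1}$, which proves the upper estimate.

For the lower bound, note that $\varphi$ vanishes outside $(-N,N)$. Moreover, the scheme is local and reproduces $\Pi_d$ in every step, so
$$\sum_k\varphi(x-k)\,p(k-x)=p(0)\qquad\text{for all }p\in\Pi_d. \tag{A.9}$$
Since $d$ is odd, the formula $p(N\sin\vartheta)=\sin(d\vartheta)/(d\sin\vartheta)$ defines a polynomial of degree $d-1$. It satisfies $p(0)=1$ and
$$|p(z)|\le\min\Big\{1,\frac N{d|z|}\Big\}\qquad\text{for }|z|\le N .$$
The square of this majorant is unimodal, with maximum $1$ and integral $4N/d$. Therefore
$$\sum_{|k-x|<N}p(k-x)^2\le1+\frac{4N}d\le\frac{5N}d .$$
The Cauchy–Schwarz inequality applied to (A.9) gives $\psi_{N,d}(x)\ge d/(5N)$. ∎

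**Proof of Corollary 9.** The variance of $\hat f(x)$ is $\sigma^2\psi_{N,d}(x/h)$. By (A.9) and $p(x)=f(x)$, the absolute value of the bias is at most
$$M(Nh)^\alpha\sum_i|\varphi(x/h-i)| .$$
This sum has at most $2N$ nonzero terms, so its square is at most $2N\psi_{N,d}(x/h)$. The claim now follows from Theorem 8. ∎
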